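\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{maincor}{Corollary \ref{cor:main} (Rephrased)}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Nielsen equivalence in virtually free groups]{Nielsen equivalence is undecidable in a virtually free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group and let $\tau$ and $\tau'$ be generating tuples of the same size. We show that there is a virtually free group $G$ for which no algorithm decides whether $\tau$ and $\tau'$ are Nielsen equivalent. The tuples can be taken to have minimal size and to differ by an automorphism of $G$. The proof folds a Cayley graph of $G$ onto a Bass--Serre tree and reads off an invariant at the first moment when a certain kind of circuit appears. Undecidability was previously known for groups with unsolvable subgroup membership problem, a phenomenon that does not occur in virtually free groups.
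\end{abstract}
\maketitle

\section{Introduction}

Nielsen equivalence is the standard way to compare generating sets of a group. Nielsen \cite{Ni} introduced it to study subgroups of free groups, and his reduction procedure decides when two tuples in a free group are equivalent. Zieschang \cite{Zi} and Louder \cite{Lo} classified the generating tuples of surface groups. In 3--manifold topology, a spine of a Heegaard handlebody determines a Nielsen class, and Lustig and Moriah \cite{LM} used this to distinguish Heegaard splittings of Seifert fibered spaces.

Much is known for groups that are close to being free. By Grushko's theorem and work of Weidmann \cite{W1}, the equivalence problem for irreducible generating tuples of a free product reduces to the same problem in the factors. Kapovich and Weidmann \cite{KW1} proved that a torsion-free locally quasiconvex hyperbolic group has finitely many Nielsen classes of generating tuples of each size. Weidmann \cite{W2} gave a parametrization of all generating tuples of a virtually free group.

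In the other direction, Kapovich and Weidmann \cite{KW2} point out that Nielsen equivalence is undecidable in some small cancellation groups. The tuples $(g_1,\dots,g_n,h)$ and $(g_1,\dots,g_n,1)$ are equivalent exactly when $h\in\langle g_1,\dots,g_n\rangle$, and Rips \cite{Ri} showed that this membership problem can be unsolvable. The argument distinguishes tuples by the subgroups they generate. It gives no information about generating tuples, or about groups in which membership can be decided.

Virtually free groups are the first case to consider after free groups and free products of finite groups. Their membership problem is solvable, and so are systems of equations over them \cite{DG1}. One can also decide whether two $k$-tuples in such a group $G$ lie in the same orbit of $\Aut(G)$ \cite{DG2}. Nielsen classes are the orbits of the other natural action on $G^k=\Hom(F_k,G)$, that of $\Aut(F_k)$. As far as we know, it has remained open whether these orbits can be recognized. We show that they cannot.

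\begin{maincor}
There is a finitely generated virtually free group $G$, of rank $k$, and a generating $k$-tuple $\tau$ of $G$ with the following properties:
\begin{itemize}
\item No algorithm decides whether a given generating $k$-tuple of $G$ is Nielsen equivalent to $\tau$.
\item This remains true if the input is the image of $\tau$ under an automorphism of $G$ and becomes equivalent to $\tau$ after one stabilization.
\item Some generating $k$-tuple is inequivalent to $\tau$ in $G$ but equivalent to $\tau$ in every finite quotient of $G$.
\end{itemize}
\end{maincor}

Here is an outline. From a finite 2--complex $X$ we build a graph of finite 3--groups with fundamental group $G$, and a generating tuple $\tau_\gamma$ for each based loop $\gamma$ in $X$. Theorem \ref{thm:main} says that $\tau_\gamma$ and $\tau_\delta$ are equivalent exactly when $\gamma$ and $\delta$ are homotopic. One entry of $\tau_\gamma$ records $\gamma$. Three other entries can each be made to supply one edge of $X$, which is enough to push $\gamma$ across a triangle. The main task is to show that nothing more is possible. Since $\Hom(G,\Z/3)$ has dimension equal to the size of the tuple, every graph that occurs while a Cayley graph is folded onto the Bass--Serre tree is strongly constrained. At one moment in the folding process these constraints produce a loop in $X$, and its homotopy class depends only on the Nielsen class.

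Several of the tools are well known. Folding is due to Stallings \cite{St}, and was developed for groups acting on trees in \cite{BF, Du}. Weidmann \cite{W1,W2}, Louder \cite{Lo} and Dutra \cite{Dt} have used it to study Nielsen classes. The idea of turning a word problem into a membership problem by making conjugates of relators available goes back to Mihailova \cite{Mi}. We compare folding sequences by the induction in Newman's diamond lemma \cite{Ne}.

\section{Definitions}

Throughout, $\F$ is the field with three elements.

\subsection{Nielsen equivalence}

A {\em Nielsen move} on a tuple $(g_1,\dots,g_k)$ permutes the entries, inverts an entry, or replaces $g_1$ by $g_1g_2$. Tuples related by a sequence of such moves are {\em Nielsen equivalent}, written $\tau\sim\tau'$. Multiplying an entry, on either side, by an element of the subgroup generated by the other entries does not change the Nielsen class. A {\em stabilization} appends the entry $1$.

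\subsection{Prepared complexes}

\begin{defin}
A finite connected simplicial 2--complex $X$ is {\em prepared} if it has at least one triangle and:
\begin{enumerate}
\item[(X1)] its edges are colored with three colors so that each triangle has one edge of each color;
\item[(X2)] every closed edge path of length at most $24$ is null-homotopic in $X$.
\end{enumerate}
\end{defin}

Every finitely presented group is the fundamental group of a prepared complex. Start with a finite simplicial 2--complex having that fundamental group and at least one triangle, and subdivide it barycentrically many times. Each edge joins the barycenters of two simplices of the previous subdivision, and we color it by the pair of their dimensions. Once the mesh is small enough, every closed edge path of length at most $24$ lies in the open star of a vertex of the original complex.

Fix a prepared complex $X$ with vertex set $V$, edge set $E$ and base vertex $o$. Orient each edge.

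\subsection{A finite 3--group with large center}

\begin{lemma}\label{lem:Z}
For each $m\geq 0$ there is a finite 3--group $Z$, generated by two elements $a$ and $b$ of order $3$, such that $Z/[Z,Z]\cong\F^2$ and $[Z,Z]$ contains a central subgroup of $Z$ isomorphic to $(\Z/9)^m$.
\end{lemma}

\begin{proof}
Let $\Phi=\langle a,b\mid a^3,b^3\rangle$. Its commutator subgroup $N$ is free of rank $4$, and $\Phi/N\cong\F^2$. Let $N=N_1\supset N_2\supset\cdots$ be the lower central series of $N$, and put $L_n=N_n/N_{n+1}$. By the theorem of Magnus and Witt \cite[Chapter 5]{MKS}, each $L_n$ is free abelian and $\bigoplus L_n$ is the free Lie ring on $L_1$.

The group $\Phi/N$ acts on this Lie ring by conjugation. Choose a basis of $L_1\otimes\mathbb{C}$ consisting of simultaneous eigenvectors. The eigenvalues are cube roots of unity, so every bracket that involves only the first two basis vectors, each $3j$ times, is fixed. By Witt's formula the dimension of the span of these brackets tends to infinity with $j$. Thus for some $n$ the fixed subgroup of $L_n$ has rank at least $m$. The fixed subgroup is a direct summand of $L_n$, so it contains a direct summand $D$ of $L_n$ of rank $m$. The subgroup $D$ is central in $\Phi/N_{n+1}$.

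Let $\overline\Phi$ be the quotient of $\Phi/N_{n+1}$ by $9D$, and let $\overline N$ be the image of $N$. Then $\overline N$ is finitely generated and nilpotent, with torsion subgroup $D/9D$. A finitely generated nilpotent group whose torsion subgroup is a 3--group is residually a finite 3--group \cite{Gr}. Hence some normal subgroup of 3--power index in $\overline N$ meets $D/9D$ trivially. Let $Z$ be the quotient of $\overline\Phi$ by the intersection of the finitely many conjugates of that subgroup.
\end{proof}

\subsection{The group $G$}

We use four kinds of finite 3--groups.
\begin{itemize}
\item $A=\F^V$, with basis $\{c_v\}_{v\in V}$.
\item For an edge $e$ from $u$ to $v$, the group $W_e$ is the wreath product $\F^3\rtimes\langle t_e\rangle$. The {\em base} $\F^3$ has basis $c_u,c_v,c_e$. The element $t_e$ has order $3$ and permutes this basis cyclically, with $t_ec_vt_e^{-1}=c_u$. Let $\epsilon_e\colon W_e\to\F$ be the homomorphism that kills the base and sends $t_e$ to $1$.
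\item $K=(\Z/9)^E$, with basis $\{s_e\}_{e\in E}$. Let $K_0\cong(\Z/9)^{|E|-3}$ be the subgroup generated by the elements $s_es_f^{-1}$ for which $e$ and $f$ have the same color.
\item $Z=\langle a,b\rangle$ is given by Lemma \ref{lem:Z}, with a central copy of $K_0$ in $[Z,Z]$.
\end{itemize}

\begin{defin}
The group $G=G(X)$ is generated by these groups and by letters $z$, $x_e$, $y_e$ ($e\in E$), subject to the following relations:
\begin{enumerate}
\item if $e$ runs from $u$ to $v$, the elements $c_u,c_v$ of $W_e$ equal the elements $c_u,c_v$ of $A$;
\item $c_o=a$ and $zc_oz^{-1}=b$;
\item the copies of $K_0$ in $K$ and in $Z$ are identified;
\item $x_es_e^3x_e^{-1}=t_e$ and $y_es_e^3y_e^{-1}=t_e$ for each $e\in E$.
\end{enumerate}
\end{defin}

Thus $G$ is the fundamental group of a finite graph of finite groups, and so it is virtually free \cite[II.2.6]{Se}. The underlying graph $Y$ has one edge from $A$ to each $W_e$, two edges from $A$ to $Z$, one edge from $Z$ to $K$, and two edges from $K$ to each $W_e$. We call the two edges from $A$ to $Z$ the {\em $a$-edge} and the {\em $b$-edge}. Put
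\[ k=2|E|+5, \]
so that $Y$ has first Betti number $k-4$.

Let $\theta\colon G\to\F$ send $a$, $b$ and all the $c_v$ and $c_e$ to $1$, and send $z$ and all the $t_e,s_e,x_e,y_e$ to $0$.

\begin{lemma}\label{lem:hom}
The space $\Hom(G,\F)$ has dimension $k$. For each $\phi\in\Hom(G,\F)$ there is a single $\lambda\in\F$ such that $\phi=\lambda\theta$ on $A$, on $Z$ and on every $W_e$.
\end{lemma}

\begin{proof}
Relation (4) gives $\phi(t_e)=0$. Since $X$ is connected, $a$, $b$ and all the $c_v$ and $c_e$ are conjugate in $G$, so they have a common value $\lambda$. Since $K_0\subset[Z,Z]$, the value $\phi(s_e)$ depends only on the color of $e$. Conversely, any choice of $\lambda$, of a value for each color, and of values for the $2|E|+1$ letters $z,x_e,y_e$ respects the relations.
\end{proof}

\subsection{The tuples $\tau_\gamma$}

For an edge path $\gamma=e_1^{\pm1}\cdots e_n^{\pm1}$ in $X$, put $t_\gamma=t_{e_1}^{\pm1}\cdots t_{e_n}^{\pm1}$, with the same signs. If $\gamma$ runs from $u$ to $v$, then
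\begin{equation}\label{eq:conj}
t_\gamma c_vt_\gamma^{-1}=c_u .
\end{equation}
By a {\em based loop} we mean an edge path from $o$ to $o$. We write $1$ for the constant one. Fix edges $f_1,f_2,f_3$, one of each color. For a based loop $\gamma$ define the $k$-tuple
\[
\tau_\gamma=\bigl(c_o,\ zt_\gamma,\ s_{f_1},\ s_{f_2},\ s_{f_3},\ (x_e)_{e\in E},\ (y_e)_{e\in E}\bigr).
\]
By \eqref{eq:conj}, $t_\gamma$ commutes with $c_o$. Hence there is an automorphism $\alpha_\gamma$ of $G$ that sends $z$ to $zt_\gamma$ and fixes the other generators. It satisfies $\alpha_\gamma(\tau_\delta)=\tau_{\gamma\delta}$.

\section{Pushing a loop across a triangle}

This section proves the easier half of the main theorem.

\begin{lemma}\label{lem:generates}
For any choice of $f_1,f_2,f_3$, the entries of $\tau_\gamma$ other than the $y_e$ generate a subgroup containing every $t_e$. The whole tuple generates $G$, and $G$ has rank $k$.
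\end{lemma}

\begin{proof}
Since $c_o=a$ and $(zt_\gamma)c_o(zt_\gamma)^{-1}=b$, the first two entries generate a subgroup containing $Z$, and hence $K_0$. With the next three entries we obtain $K$, and with the $x_e$ we obtain every $t_e$. Then \eqref{eq:conj} gives every $c_v$, so we have $A$, every $W_e$, and $z$. The rank of $G$ is at least $k$ by Lemma \ref{lem:hom}.
\end{proof}

\begin{lemma}\label{lem:push}
If the based loops $\gamma$ and $\gamma'$ represent the same element of $\pi_1(X,o)$, then $\tau_\gamma\sim\tau_{\gamma'}$.
\end{lemma}

\begin{proof}
Cancelling a backtrack does not change $t_\gamma$. We may therefore assume that $\gamma'=\gamma\delta\rho\delta^{-1}$, where $\rho$ runs once around a triangle and $\delta$ is an edge path from $o$ to the start of $\rho$. By (X1) we can name the edges of the triangle $e_1,e_2,e_3$ so that $e_i$ has the color of $f_i$. We make four changes to $\tau_\gamma$.

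First, replace each $s_{f_i}$ by $s_{e_i}$. These differ by an element of $K_0$, which lies in the subgroup generated by the first two entries.

Second, replace each $y_{e_i}$ by $t_\delta y_{e_i}$. This is allowed by Lemma \ref{lem:generates}.

The entries other than $zt_\gamma$ now generate a subgroup containing
\[ (t_\delta y_{e_i})\,s_{e_i}^3\,(t_\delta y_{e_i})^{-1}=t_\delta t_{e_i}t_\delta^{-1}\qquad(i=1,2,3), \]
and so containing $t_\delta t_\rho t_\delta^{-1}$. Third, multiply $zt_\gamma$ on the right by this element to obtain $zt_{\gamma'}$.

Fourth, undo the second change and then the first. The reasons given for those changes apply equally with $\gamma'$ in place of $\gamma$. The result is $\tau_{\gamma'}$.
\end{proof}

\section{Properties of graphs over the Bass--Serre tree}

\subsection{Stages and systems}

Let $T$ be the Bass--Serre tree of our graph of groups, so that $T/G=Y$.

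\begin{defin}
A {\em stage} is a connected graph $\Delta$ with an action of $G$ and an equivariant map $\Delta\to T$, sending vertices to vertices and edges to edges, such that:
\begin{itemize}
\item the quotient graph $B=\Delta/G$ is finite, and
\item the fundamental group $\Pi$ of the quotient graph of groups can be generated by $k$ elements.
\end{itemize}
\end{defin}

There is an exact sequence $1\to\pi_1(\Delta)\to\Pi\to G\to1$. Each vertex $x$ of $B$ has {\em type} $A$, $Z$, $K$ or $W_e$, according to its image in $Y$. After conjugating in $G$ we regard its vertex group $G_x$ as a subgroup of the group of that name. This identification is unique up to an inner automorphism of that group. In particular, it is canonical for the types $A$ and $K$, and on the central subgroup $K_0$ for the type $Z$. The edges of $B$ are as follows.
\begin{itemize}
\item An edge from type $A$ to type $W_e$, where $e$ joins $u$ to $v$, has group contained in $\langle c_u,c_v\rangle$ at the first end and in the base at the second.
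\item An edge from type $A$ to type $Z$ is an $a$-edge or a $b$-edge. Its group is either trivial, or is generated by $c_o$ at the first end and by a conjugate of $a$ or of $b$, respectively, at the second.
\item An edge from type $Z$ to type $K$ has the same subgroup of $K_0$ at both ends, and these are matched by the identity.
\item An edge from type $K$ to type $W_e$ either has trivial group, or matches $s_e^3$ with a conjugate of $t_e$.
\end{itemize}

\begin{defin}
An edge of $B$ is {\em live} if $\theta$ is nonzero on its group. Let $\Theta\subset B$ consist of all the vertices and all the live edges. A {\em live circuit} is an embedded circle in $\Theta$. An edge $e$ of $X$ is {\em open} if some edge of $B$ from type $K$ to type $W_e$ has nontrivial group.
\end{defin}

Let $B_0$ be the result of deleting from $B$ the vertices of type $K$ and the edges incident to them. Every live edge lies in $B_0$, and every edge of $B_0$ has exactly one end of type $A$. The {\em winding number} of a loop in $B_0$ is the number of $b$-edges it crosses, counted positively from $Z$ to $A$ and negatively in the other direction.

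A {\em system} with values in an abelian group $M$ is a family of homomorphisms $\phi_x\colon G_x\to M$, one for each vertex of $B$, which agree on every edge group. A system extends to a homomorphism $\Pi\to M$ that kills the stable letters. All of our constraints come from the next lemma.

\begin{lemma}\label{lem:tight}
Every stage has the following properties.
\begin{enumerate}
\item For each system with values in $\F$ there is $\lambda\in\F$ such that $\phi_x=\lambda\theta$ at every vertex $x$ not of type $K$.
\item For any system, the subgroup of $M$ generated by all the groups $\phi_x(G_x)$ can be generated by four elements.
\item If there is a live edge, then the winding number modulo $3$ is injective on $H_1(B_0;\F)$. In particular there is at most one live circuit, and its winding number is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Hom(G,\F)\to\Hom(\Pi,\F)$ is injective. Its domain has dimension $k$ and its target has dimension at most $k$. So every homomorphism $\Pi\to\F$ factors through $G$, and (1) follows from Lemma \ref{lem:hom}.

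The composition $\Pi\to G\to\pi_1(Y)$ is onto and kills the vertex groups. Hence
\begin{equation}\label{eq:betti}
b_1(B)\geq b_1(Y)=k-4 .
\end{equation}
Let $M_0$ be the subgroup in (2). It is a finite abelian 3--group, and $\Pi$ maps onto $M_0\times H_1(B;\Z)$. So $M_0/3M_0$ has dimension at most $4$, which proves (2).

For (3), let $\eta\in H^1(B;\F)$. It defines a homomorphism $\Pi\to\F$ killing the vertex groups, and this is induced by some $\phi\colon G\to\F$. Since $\phi$ kills the group of a live edge, Lemma \ref{lem:hom} shows that it kills $A$, $Z$ and every $W_e$. A loop $\omega$ in $B_0$ lifts to a path in $\Delta$ from some vertex to its translate by some $g\in G$, and $\eta(\omega)=\phi(g)$. The image of this path in $T$ avoids the vertices of type $K$. Therefore $g$ is conjugate to a product of elements of $A$, $Z$ and the $W_e$ and of letters $z^{\pm1}$, in which the exponent sum of $z$ is the winding number of $\omega$. It follows that, on $H_1(B_0;\F)$, every $\eta$ is a multiple of the winding number. Since $H_1(B_0;\F)$ injects into $H_1(B;\F)$, this proves (3).
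\end{proof}

\subsection{Stages without a live circuit}

The next lemma says that only a few edges of $X$ can be open before a live circuit appears.

\begin{lemma}\label{lem:few}
A stage without a live circuit has at most four open edges.
\end{lemma}

\begin{proof}
By hypothesis $\Theta$ is a forest.

\textbf{Claim:} If $x$ has type $Z$, then $G_x$ is abelian.

Let $\phi_x\colon G_x\to\F$ be any homomorphism that kills $G_x\cap K_0$. We extend it to a system. The group of a live edge at $x$ has order $3$, so $\phi_x$ agrees on it with $\mu\theta$ for some $\mu\in\F$. Use $\mu\theta$ at every vertex of the component of $\Theta-x$ reached by that edge. Different live edges at $x$ reach different components, so there is no conflict. Use $0$ at all remaining vertices. These homomorphisms agree on the live edges, and they all vanish on the groups of the other edges. By Lemma \ref{lem:tight}(1), $\phi_x$ is a multiple of $\theta$.

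Thus $\Hom(G_x/(G_x\cap K_0),\F)$ has dimension at most $1$, and so the finite 3--group $G_x/(G_x\cap K_0)$ is cyclic. Since $K_0$ is central, the claim follows.

Now let $M=(\Q/\Z)^E$, and let $\iota\colon K\to M$ send $s_e$ to $1/9$ in the coordinate $e$. Put $m_e=\iota(s_e^3)$. We construct a system $\psi$ with values in $M$ of the following form, where each $\mu_x\in M$ satisfies $3\mu_x=0$:
\begin{itemize}
\item at type $K$, $\psi_x=\iota$;
\item at type $A$, $\psi_x(g)=\theta(g)\mu_x$;
\item at type $W_e$, $\psi_x(g)=\theta(g)\mu_x+\epsilon_e(g)m_e$;
\item at type $Z$, $\psi_x$ agrees with $\iota$ on $G_x\cap K_0$.
\end{itemize}
By our description of the edge groups, homomorphisms of this form automatically agree on every edge that is not live. To arrange agreement on the live edges, choose a root in each component of $\Theta$ and work outward. At a root make any choice of the required form. For type $Z$ this is possible because $G_x$ is abelian and $M$ is divisible. When we cross a live edge between types $A$ and $W_e$, we keep the same $\mu$. When we cross from type $Z$ to type $A$, the edge group has order $3$ and determines the new $\mu$. When we cross from type $A$ to a vertex $x$ of type $Z$, the edge group $C$ meets $K_0$ trivially, since $\theta$ is injective on $C$ and kills $K_0$. The prescribed homomorphisms on $C$ and on $G_x\cap K_0$ therefore define one on their product, and this extends to the abelian group $G_x$.

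For every open edge $e$, the element $m_e$ is a value of $\psi$. These elements are independent and have order $3$. By Lemma \ref{lem:tight}(2) there are at most four of them.
\end{proof}

\subsection{Positions}

The {\em position} of a vertex of type $W_e$ is the initial vertex of $e$. The position of a vertex of type $Z$ is $o$. We show that a path of live edges moves through $X$ in short steps.

\begin{lemma}\label{lem:local}
Suppose that a stage has $n$ open edges, and that $y$ and $y'$ are joined by live edges to the same vertex $x$ of type $A$. Then the positions of $y$ and $y'$ are joined by an edge path in $X$ of length at most $n+2$.
\end{lemma}

\begin{proof}
Suppose first that $e$ is not open. The homomorphisms $\epsilon_e$ at the vertices of type $W_e$, and $0$ at all other vertices, form a system. It vanishes on $G_x$, where $\theta$ does not. By Lemma \ref{lem:tight}(1) it vanishes everywhere. Hence every vertex group of type $W_e$ lies in the base, and is elementary abelian.

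Consider the graph with vertex set $V$ whose edges are the open edges. Call the vertex set of a component a {\em cluster}. Call $e\in E$ {\em internal} if its endpoints lie in the same cluster; every open edge is internal. Call a homomorphism $f\colon A\to\F$ {\em admissible} if $f(c_v)$ depends only on the cluster of $v$.

\textbf{Claim:} The restriction to $G_x$ of an admissible homomorphism is a multiple of $\theta$.

We extend the restriction to a system. Split each vertex of type $Z$ in $B_0$ into two {\em halves}, one incident to its $a$-edges and one incident to its $b$-edges. An embedded circle in the resulting graph would give a nonzero class in $H_1(B_0;\F)$ with winding number zero. By Lemma \ref{lem:tight}(3), the resulting graph is a forest. Working outward from $x$ in this forest, we assign:
\begin{itemize}
\item the restriction of an admissible homomorphism to each vertex of type $A$;
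\item a multiple of $\theta$ to each half, and to each vertex of type $W_e$ with $e$ internal;
\item some homomorphism of the vertex group to each vertex of type $W_e$ with $e$ not internal.
\end{itemize}
We must check that each edge can be crossed compatibly in either direction. An admissible homomorphism is a multiple of $\theta$ on $\langle c_o\rangle$, and on $\langle c_u,c_v\rangle$ when $u$ and $v$ are the ends of an internal edge. Conversely, multiples of $\theta$ are admissible. This takes care of the halves and of the internal edges. Suppose that $e$ joins $u$ to $v$ and is not internal. A homomorphism on the edge group extends to the vertex group of type $W_e$, since that group is elementary abelian. In the other direction, it extends to $\langle c_u,c_v\rangle$ and then to an admissible homomorphism, since $u$ and $v$ lie in different clusters.

Assign $0$ on the other components of the forest and at the vertices of type $K$. If the two halves of a vertex of type $Z$ received $\mu\theta$ and $\nu\theta$, give that vertex the restriction of the homomorphism $Z\to\F$ with $a\mapsto\mu$ and $b\mapsto\nu$. It remains to check the edges with an end of type $K$. Those going to type $Z$ have groups in $[Z,Z]$. Those going to type $W_e$ have trivial groups unless $e$ is open, and in that case we used a multiple of $\theta$, which kills the conjugates of $t_e$. So we have a system, and Lemma \ref{lem:tight}(1) proves the claim.

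For a cluster $\kappa$, let $f_\kappa\colon A\to\F$ be the sum of the coordinates in $\kappa$. By the claim, $f_\kappa=\lambda_\kappa\theta$ on $G_x$ for some $\lambda_\kappa\in\F$. The sum of all the $f_\kappa$ is $\theta$, so $\lambda_\kappa\neq0$ for some $\kappa$. This $f_\kappa$ is nonzero on the group of every live edge at $x$. If such an edge goes to type $W_e$, then $e$ has an endpoint in $\kappa$. If it goes to type $Z$, then $o\in\kappa$. The positions of $y$ and $y'$ are thus within distance $1$ of $\kappa$, and $\kappa$ has diameter at most $n$.
\end{proof}

\section{Folding}

\subsection{Complexity}

Suppose that two distinct edges $d_1$ and $d_2$ of a stage $\Delta$ have a common endpoint and the same image in $T$. The {\em fold} of $d_1$ and $d_2$ is the quotient $\Delta'$ in which $gd_1$ is identified with $gd_2$ for every $g\in G$, compatibly with the maps to $T$. Two vertices that become identified are joined by a path whose image is null-homotopic. So $\pi_1(\Delta)\to\pi_1(\Delta')$ is onto, and hence so is $\Pi\to\Pi'$. Therefore $\Delta'$ is again a stage.

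If $d_1$ and $d_2$ lie in different orbits, the fold identifies two edges of $B$, and the new edge group contains both of the old ones. If they lie in the same orbit, the fold strictly enlarges the group of one edge of $B$. The other edges remain distinct and keep their groups. Define the {\em complexity} of a stage to be
\[ c(\Delta)=\sum_{d}\frac{1}{|G_d|}, \]
where $d$ runs over the edges of $B$. Every fold lowers the complexity. The denominators are bounded, so every sequence of folds is finite and we may induct on complexity.

\begin{lemma}\label{lem:fold}
Folds have the following properties.
\begin{enumerate}
\item A fold increases the number of open edges by at most one.
\item If $\Delta$ has a live circuit $C$, then any fold $\Delta'$ has a live circuit $C'$. The image of $C$ is freely homotopic in $\Theta'$ to $C'$ with one of its two orientations.
\item A stage that admits no fold has a live circuit.
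\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because only one edge of $B'$ has a new group.

Live edges map to live edges, and winding numbers are preserved. By Lemma \ref{lem:tight}(3), the image of $C$ is a loop in $\Theta'$ with nonzero winding number. So $\Theta'$ contains a circuit $C'$, which is unique, and the image of $C$ is freely homotopic to $(C')^m$ for some $m\neq0$. The graph $B'$ is bipartite, so $C'$ has at least two edges. At most one edge of $B'$ has two preimages in $B$. Some edge of $C'$ is therefore crossed at most once by the image of $C$, and so $m=\pm1$. This proves (2).

If $\Delta$ admits no fold, then $\Delta\to T$ is locally injective, and so embeds $\Delta$ as an invariant subtree. Then $B$ is a subgraph of $Y$ with the same edge groups. By \eqref{eq:betti} it contains every non-separating edge of $Y$. In particular it contains the $a$-edge and the $b$-edge, which form a live circuit.
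\end{proof}

\subsection{Shadows}

Suppose that a stage has at most six open edges, and let $\omega$ be a closed edge path in $\Theta$. Its vertices are alternately of type $A$ and not of type $A$. List the positions of the latter in cyclic order. By Lemma \ref{lem:local}, consecutive positions can be joined by edge paths of length at most $8$. This gives a loop in $X$, whose free homotopy class does not depend on the choice of these paths, by (X2).

The class is also unchanged when a backtrack is removed from $\omega$. If the backtrack turns at a vertex of type $A$, its removal deletes a repeated position. Otherwise its removal deletes the middle one of three consecutive positions, all belonging to neighbors in $\Theta$ of one vertex of type $A$. The old and new loops then differ by a closed path of length at most $24$. So the class depends only on the free homotopy class of $\omega$ in $\Theta$.

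\begin{defin}
If $\Delta$ has a live circuit and at most six open edges, its {\em shadow} $\sigma(\Delta)$ is the free homotopy class of the unoriented loop in $X$ obtained in this way from the live circuit.
\end{defin}

\begin{lemma}\label{lem:shadowfold}
Suppose that $\Delta$ has a live circuit, that $\Delta'$ is a fold of $\Delta$, and that both have at most six open edges. Then $\sigma(\Delta')=\sigma(\Delta)$.
\end{lemma}

\begin{proof}
A fold preserves types. So the live circuit of $\Delta$ and its image in $\Theta'$ have the same list of positions. Now apply Lemma \ref{lem:fold}(2).
\end{proof}

\section{Comparing folding sequences}

Let $\Delta$ be a stage without a live circuit. Fold it repeatedly, and stop as soon as a live circuit appears. This does happen, by Lemma \ref{lem:fold}(3). By Lemmas \ref{lem:few} and \ref{lem:fold}(1), the stage at which we stop has at most five open edges, so it has a shadow.

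\begin{thm}\label{thm:diamond}
This shadow does not depend on the sequence of folds.
\end{thm}

We denote it by $\sigma(\Delta)$. It follows that a fold between two stages without live circuits also preserves $\sigma$.

\begin{proof}
We induct on complexity. Let $\Delta_1$ and $\Delta_2$ be two folds of $\Delta$. Each $\sigma(\Delta_i)$ is defined: directly if $\Delta_i$ has a live circuit, and by the inductive hypothesis if it does not. It is enough to prove that $\sigma(\Delta_1)=\sigma(\Delta_2)$.

Let $\Delta_3$ be the quotient of $\Delta$ in which the identifications of both folds are made. For $i=1,2$, either $\Delta_3=\Delta_i$ or $\Delta_3$ is a fold of $\Delta_i$.

\textbf{Case 1:} $\Delta_3$ has no live circuit.

By Lemma \ref{lem:fold}(2), neither does $\Delta_i$. The inductive hypothesis gives $\sigma(\Delta_i)=\sigma(\Delta_3)$.

\textbf{Case 2:} $\Delta_3$ has a live circuit.

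Since $\Delta_3$ is at most two folds away from $\Delta$, it has at most six open edges, and its shadow is defined. If $\Delta_i$ has a live circuit, then $\sigma(\Delta_i)=\sigma(\Delta_3)$ by Lemma \ref{lem:shadowfold}. If it does not, then the single fold from $\Delta_i$ to $\Delta_3$ is one of the sequences that define $\sigma(\Delta_i)$, and again $\sigma(\Delta_i)=\sigma(\Delta_3)$.
\end{proof}

\section{Shadows and Nielsen equivalence}

We can now attach a shadow to each generating $k$-tuple and prove the main theorem. We write the vertices of $T$ as cosets $gA$, $gZ$, $gK$ and $gW_e$.

Let $\tau=(g_1,\dots,g_k)$ generate $G$. For each $i$ choose an edge path $p_i$ of positive length in $T$ from $A$ to $g_iA$. The Cayley graph of $\tau$ has vertex set $G$, and an edge from $g$ to $gg_i$ for each $g$ and $i$. Subdivide this edge and map it to $gp_i$. The result is a stage on which $G$ acts freely. Its quotient is a subdivided rose with $k$ petals, and it has no live edges. Let $\sigma(\tau)$ be its shadow.

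\begin{lemma}\label{lem:invariant}
The shadow $\sigma(\tau)$ does not depend on the paths $p_i$, and it depends only on the Nielsen class of $\tau$.
\end{lemma}

\begin{proof}
Any two choices of $p_i$ are related by inserting and deleting backtracks, through paths of positive length. Let $\Delta$ be the stage for one choice, and let $\Delta'$ be the stage obtained after a backtrack is inserted. Folding the two edges of the backtrack turns $\Delta'$ into $\Delta$ with one extra orbit of edges, each having an end of valence one. Any sequence of folds of $\Delta$ can be performed on this larger graph. The extra edges keep trivial stabilizers, so the same live circuit appears at the same step. By Theorem \ref{thm:diamond}, $\sigma(\Delta')=\sigma(\Delta)$.

Permuting or inverting entries gives the same stage, for the corresponding choice of paths. For the tuple $(g_1g_2,g_2,\dots,g_k)$, take as first path $p_1$ followed by $g_1p_2$. Starting from the terminal vertex, fold the second part of the first petal onto the second petal, one edge at a time. This produces the stage for $\tau$, so the two shadows are equal.
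\end{proof}

\begin{lemma}\label{lem:compute}
For every based loop $\gamma$, the shadow $\sigma(\tau_\gamma)$ is the class of $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ cross the edges $e_1,\dots,e_n$ in order, and let $\gamma_j$ be its initial segment of length $j$. For the entry $c_o$ choose the path $A,Z,A$. For the entry $zt_\gamma$ choose the path
\[
A,\ \ Z,\ \ zA,\ \ zW_{e_1},\ \ zt_{\gamma_1}A,\ \ zt_{\gamma_1}W_{e_2},\ \ zt_{\gamma_2}A,\ \ \dots,\ \ zt_\gamma A .
\]
Its first edge is fixed by $c_o$, and its second by $b$. If $v_j$ is the last vertex of $\gamma_j$, then \eqref{eq:conj} gives $(zt_{\gamma_j})c_{v_j}(zt_{\gamma_j})^{-1}=b$. So $b$ fixes all of the later edges as well.

Fold the two edges of the petal for $c_o$ at their common vertex of type $Z$. The vertex $1$ of the Cayley graph now has stabilizer $\langle c_o\rangle$, and so the vertex $zt_\gamma$ has stabilizer $\langle b\rangle$. Consider the lift of the petal for $zt_\gamma$ that runs from $1$ to $zt_\gamma$. Working backward from its terminal vertex, fold each edge $d$ other than the first with $bd$. Each of these folds makes $b$ fix the preceding vertex, so that the next fold is possible. Finally, fold the first edge $d$ with $c_od$.

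These folds make the edges of the petal live one at a time, and they make no other edge live. The first live circuit thus appears at the last fold, and it is this petal. Its positions are $o$, followed by the initial vertices of $e_1,\dots,e_n$. Join consecutive positions along the edges $e_j$, through the corresponding vertex of $\gamma$. The joining paths have length at most $2$, and the resulting loop is homotopic to $\gamma$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a prepared complex. Then $G(X)$ is a virtually free group of rank $k$, and each $\tau_\gamma$ is a generating $k$-tuple. Two such tuples $\tau_\gamma$ and $\tau_\delta$ are Nielsen equivalent if and only if $\gamma$ and $\delta$ represent the same element of $\pi_1(X,o)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:generates} and \ref{lem:push}, only the ``only if'' direction remains. Suppose that $\tau_\gamma\sim\tau_\delta$. Applying the automorphism $\alpha_{\gamma^{-1}}$ gives $\tau_1\sim\tau_{\gamma^{-1}\delta}$. By Lemmas \ref{lem:invariant} and \ref{lem:compute}, the loop $\gamma^{-1}\delta$ is freely homotopic to a constant loop. Hence it is trivial in $\pi_1(X,o)$.
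\end{proof}

By the theorem of Novikov \cite{No} and Boone \cite{Bo}, there is a finitely presented group with unsolvable word problem. So there is a complex to which the following corollary applies.

\begin{cor}\label{cor:main}
Let $X$ be a prepared complex whose fundamental group $Q$ has unsolvable word problem. Let $G=G(X)$ and $\tau=\tau_1$. Then the following hold:
\begin{enumerate}
\item No algorithm decides, given a based loop $\gamma$, whether $\tau_\gamma\sim\tau$. In particular, Nielsen equivalence of generating $k$-tuples of the virtually free group $G$ is undecidable.
\item Each $\tau_\gamma$ is the image of $\tau$ under an automorphism of $G$, and $(\tau_\gamma,1)\sim(\tau,1)$.
\item For some $\gamma$, the tuples $\tau_\gamma$ and $\tau$ are inequivalent in $G$, but their images are equivalent in every finite quotient of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
The tuple $\tau_\gamma$ can be written down from $\gamma$. By Theorem \ref{thm:main}, an algorithm as in (1) would solve the word problem in $Q$.

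For (2), we have $\tau_\gamma=\alpha_\gamma(\tau)$. Since both tuples generate $G$,
\[ (\tau_\gamma,1)\sim(\tau_\gamma,t_\gamma)\sim(\tau,t_\gamma)\sim(\tau,1). \]

A finitely presented residually finite group has solvable word problem \cite[Theorem IV.4.6]{LS}. So some based loop $\gamma$ is nontrivial in $Q$ and trivial in every finite quotient of $Q$. By Theorem \ref{thm:main}, $\tau_\gamma$ is not equivalent to $\tau$. Let $q$ be a homomorphism from $G$ onto a finite group. The elements $q(t_\delta)$, for $\delta$ a based loop, form a group $H$. Those with $\delta$ null-homotopic form a normal subgroup $R$ of $H$, and $H/R$ is a finite quotient of $Q$. Hence $q(t_\gamma)=q(t_\delta)$ for some null-homotopic $\delta$. By Lemma \ref{lem:push}, $q(\tau_\gamma)=q(\tau_\delta)\sim q(\tau)$. This proves (3).
\end{proof}

\end{document}
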